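\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\HH{{\mathbf H}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Estimates for $F$-jumping numbers]{Estimates for $F$-jumping numbers
without vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

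\begin{abstract}
We give a short proof of the estimates of Musta\c{t}\u{a} and Zhang that compare
the jumping numbers of an ideal in characteristic zero with the $F$-jumping
numbers of its reductions mod $p$. The proof applies the Deligne--Illusie
decomposition once, and needs neither a vanishing theorem nor the comparison
theorem of Hara and Yoshida. Both estimates are obtained for arbitrary ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, $n$-dimensional variety over an algebraically
closed field $k$ of characteristic zero, and let $\fra\subseteq\cO_X$ be a nonzero
ideal. A model of $(X,\fra)$ over a finitely generated $\ZZ$-algebra $A\subset k$
gives, for each closed point $s\in\Spec A$, a pair $(X_s,\fra_s)$ over a finite
field, whose characteristic we denote by $p_s$. Hara and Yoshida \cite{HY} showed
that the $F$-pure threshold $\fpt(\fra_s)$ approaches the log canonical threshold
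$\lct(\fra)$ as $p_s$ grows. Musta\c{t}\u{a} and Zhang \cite{MZ} bounded the
difference from both sides.

\medskip

\noindent{\bf Theorem A}. If $\fra\neq\cO_X$, then there are positive integers
$C$ and $N$ such that, after inverting a nonzero element of $A$, every closed
point $s\in\Spec A$ satisfies either $\fpt(\fra_s)=\lct(\fra)$ or
$$\frac{1}{p_s^N}\leq\lct(\fra)-\fpt(\fra_s)\leq\frac{C}{p_s}.$$

\medskip

The two thresholds are the first exponents at which the multiplier ideals
$\cJ(\fra^t)$, respectively the test ideals $\tau(\fra_s^t)$, jump. Theorem~A is
therefore the case $\lambda=\lct(\fra)$ of the following statement, the main
theorem of \cite{MZ} (see Corollaries~\ref{cor_upper} and \ref{cor_lower} below).

\medskip

\noindent{\bf Theorem B}. Let $\lambda\in\QQ_{>0}$, and let $\lambda'$ be the
largest jumping number of $\fra$ below $\lambda$, or $0$ if there is none. There
are positive integers $C$ and $N$ such that, after inverting a nonzero element of
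$A$, every closed point $s\in\Spec A$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\tau(\fra_s^{\lambda-C/p_s})=\cJ(\fra^{\lambda-C/p_s})_s$.
If $\lambda$ is a jumping number of $\fra$, then $(\lambda',\lambda]$ contains an
$F$-jumping number of $\fra_s$, and each $F$-jumping number $\mu$ in this interval
satisfies $\lambda-\mu\leq C/p_s$.
\item[(ii)] Each $F$-jumping number $\mu<\lambda$ of $\fra_s$ satisfies
$\lambda-\mu\geq 1/p_s^N$.
\end{enumerate}

\medskip

In \cite{MZ}, the bounds involving $N$ are stated for locally principal ideals.
We do not need this hypothesis.

The harder assertion is (i). Its proof in \cite{MZ} goes through the cohomological
criterion behind the theorem of Hara and Yoshida. This criterion concerns all
iterates of Frobenius, and asks for two infinite families of vanishings on a log
resolution. To verify them, one perturbs by a relatively ample $\QQ$-divisor that
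depends on $p_s$, makes Serre vanishing uniform by means of Castelnuovo--Mumford
regularity, and applies Hara's version of Akizuki--Nakano vanishing \cite{Hara},
itself a consequence of the decomposition theorem of Deligne and Illusie \cite{DI}.
Musta\c{t}\u{a} \cite{Mustata} later found explicit values of $C$ from the roots of
the Bernstein--Sato polynomial, with (i) as an input. As reported there, the
estimate for the $F$-pure threshold of a function with log canonical threshold $1$
was first obtained by Dodd \cite{Dodd}, in his work on gauges and mixed Hodge
modules.

Of the tools just listed, we keep only the decomposition theorem. Suppose that
$\fra=(f)$. Twisting the decomposition by a line bundle shows that every element of
the multiplier ideal of exponent $\ell/p$ is the image, under the Cartier operator,
of a hypercohomology class of a log de Rham complex multiplied by $f^{\ell}$. If
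this class came from a global $n$-form, then our element would lie in
$\tau(f^{\ell/p})$. There are $n$ successive obstructions to this, and we make no
attempt to show that they vanish. They lie in higher direct images that do not
depend on $\ell$ and are supported on $V(f)$, so a fixed power $f^c$ kills them.
Removing them thus lowers $\ell$ by $nc$, and this accounts for the error term
$C/p$. The theorem of Hara and Yoshida for smooth varieties comes out as a
consequence.

The use of the Cartier operator and of \cite{DI} on a log resolution goes back to
Hara \cite{Hara} and to Mehta and Srinivas \cite{MehtaSrinivas}. Twisting the
decomposition by a line bundle is the device in Raynaud's proof of Kodaira
vanishing, presented in \cite{DI}. Composing maps that vanish on the graded pieces
of a filtration is also familiar; see for instance \cite{Bhatt}. The point of this
note is that these two devices together replace all the vanishing statements. We
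pass from an ideal to a function by taking general elements, as in
\cite[\S 9.2]{positivity} and \cite{MZ}. For (ii), we use the degree bound and the
pigeonhole argument with which Blickle, Musta\c{t}\u{a} and Smith \cite[\S 3]{BMS}
proved the rationality of $F$-jumping numbers and bounded their denominators. That
the degree bound is uniform in $s$ was observed in \cite{MZ}. We finish simply by
comparing two fractions, instead of following a sequence of intervals as in
\cite{MZ}.

In \S 2 we fix notation and state the results that we quote. Part (ii) of
Theorem~B is proved in \S 3 and part (i) in \S 4. The last section, which is not
needed for the proofs, discusses the value of $C$ and gives an example.

\section{Background on multiplier ideals and test ideals}

Throughout, sheaves of differential forms are viewed as subsheaves of the sheaf of
rational forms. With this convention $\pi_*\omega_Y=\omega_X$ for every proper
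birational morphism $\pi\colon Y\to X$ of smooth varieties, in any characteristic.

\subsection{Multiplier ideals}
Let $X$ and $\fra$ be as in the Introduction. By Hironaka's theorem, there is a
projective birational morphism $\pi\colon Y\to X$, with $Y$ smooth, which is an
isomorphism over $X\smallsetminus V(\fra)$ and satisfies $\fra\cO_Y=\cO_Y(-Z)$ for
a divisor $Z$ with simple normal crossing support. For $t\in\RR_{\geq 0}$, the
\emph{multiplier ideal} $\cJ(\fra^t)$ is given by
\begin{equation}\label{eq_mult}
\cJ(\fra^t)\,\omega_X=\pi_*\omega_Y(-\lfloor tZ\rfloor).
\end{equation}
These ideals decrease with $t$. They change only at a discrete set of rational
numbers, the \emph{jumping numbers} of $\fra$; see \cite[\S 9]{positivity}.

\subsection{Test ideals and the Cartier operator}
Let $X=\Spec R$ be smooth over a perfect field of characteristic $p$, and let
$q=p^e$, with $e\geq 1$. For an ideal $\frb$, one writes $\frb^{[1/q]}$ for the
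smallest ideal $J$ such that $\frb\subseteq J^{[q]}$. The \emph{test ideal}
$\tau(\fra^t)$ is the union of the ideals $(\fra^{\lceil tq\rceil})^{[1/q]}$, which
increase with $q$. The construction commutes with localization, hence it makes
sense for non-affine $X$. A number $\mu>0$ is an \emph{$F$-jumping number} of
$\fra$ if $\tau(\fra^{\mu})\neq\tau(\fra^t)$ for all $t<\mu$. We need two elementary
facts, for which see \cite[Propositions~2.5 and 3.4]{BMS}.
\begin{enumerate}
\item[(T1)] The ideal $\frb^{[1/q]}$ is the sum of the $\varphi(F^e_*\frb)$, for
$\varphi\in\Hom_R(F^e_*R,R)$. If $R$ is free over $R^q$, then it is generated by
the $q$-th roots of the coordinates of a set of generators of $\frb$.
\item[(T2)] If $\mu$ is an $F$-jumping number of $\fra$, then so is $p\mu$. If,
moreover, $\fra$ is generated by $r$ elements and $\mu>r$, then so is $\mu-1$.
\end{enumerate}

Suppose that $X$ is irreducible, of dimension $n$. We denote by $\Tr$ the Cartier
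operator on rational $n$-forms. It is additive, kills exact forms, satisfies
$\Tr(h^p\eta)=h\Tr(\eta)$, and preserves regular forms on every smooth variety
birational to $X$. After a local trivialization of $\omega_X$, the iterate $\Tr^e$
generates $\Hom_R(F^e_*R,R)$ over $F^e_*R$. Hence (T1) can be written as
\begin{equation}\label{eq_trace}
\frb^{[1/q]}\,\omega_X=\Tr^e(\frb\,\omega_X)
\end{equation}
(see \cite[\S 2.2]{BHMM}). This gives the well-known easy inclusion between test
ideals and multiplier ideals: if $\pi\colon Y\to X$ is proper and birational, $Y$
is smooth, and $\fra\cO_Y=\cO_Y(-Z)$, then
\begin{equation}\label{eq_easy}
\tau(\fra^t)\,\omega_X\subseteq\pi_*\omega_Y(-\lfloor tZ\rfloor).
\end{equation}
Indeed, a form in $\fra^{\lceil tq\rceil}\omega_X$ is a section of
$\omega_Y(-q\lfloor tZ\rfloor)$, and $\Tr^e$ maps this sheaf into
$\omega_Y(-\lfloor tZ\rfloor)$.

The one substantial result that we quote in positive characteristic is the
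logarithmic decomposition theorem \cite[\S 4.2]{DI}; see also \cite[\S 10]{EV}. It
does not require properness.

\begin{theorem}[Deligne--Illusie]\label{thm_DI}
Let $Y$ be a smooth $n$-dimensional variety over a perfect field $L$ of
characteristic $p>n$, and let $E$ be a reduced simple normal crossing divisor on
$Y$. If $(Y,E)$ lifts to $W_2(L)$, then in the derived category of $\cO_Y$-modules,
$F_*\Omega_Y^{\bullet}(\log E)$ is the direct sum of its shifted cohomology
sheaves. In particular, the morphism
$$\Tr\colon F_*\Omega_Y^{\bullet}(\log E)\longrightarrow\omega_Y(E)[-n],$$
which induces the Cartier isomorphism in degree $n$, has a right inverse in this
category.
\end{theorem}

\subsection{Reduction mod $p$}\label{sec_reduction}
We use the standard facts about models in \cite[\S 2.2]{MS}. In proving Theorem~B,
we may replace $A$ by any larger finitely generated subalgebra $B\subset k$.
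Indeed, all closed points in some dense open subset of $\Spec A$ lie under closed
points of $\Spec B$, and test ideals commute with extensions of finite ground
fields, by (T1).

After enlarging $A$, we may thus assume that any finite collection of data on $X$
and $Y$ has a model over $A$, that the fibers $X_s$ and $Y_s$ are smooth and
irreducible of dimension $n$, and that $\pi_s$ is projective and birational. We may
also arrange the following, for all closed points $s\in\Spec A$.
\begin{enumerate}
\item[(R1)] The characteristic $p_s$ exceeds a given bound.
\item[(R2)] For finitely many given coherent sheaves $\cF$ on $Y$, we have
$R^i(\pi_s)_*\cF_s\simeq(R^i\pi_*\cF)_s$ for all $i$. In particular,
(\ref{eq_mult}) remains valid on $X_s$ for all $t$ in a given bounded interval.
Equalities and strict inclusions between the finitely many multiplier ideals
involved are preserved.
\item[(R3)] For a given simple normal crossing divisor $E$ on $Y$, the divisor
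$E_s$ has simple normal crossings and $(Y_s,E_s)$ lifts to $W_2(k(s))$.
\end{enumerate}
For (R3), take a model of $E$ with relative simple normal crossings, and localize
$A$ so that it is smooth over $\ZZ$. Then $A\to k(s)$ lifts to $W_2(k(s))$, and we
pull back the model along this lift.

\section{Upper bounds for $F$-jumping numbers}

Part (ii) of Theorem~B holds because $F$-jumping numbers have small denominators.
In this section $X_A$ is any smooth scheme of finite type over $A$, and $\fra_A$ is
an ideal that is nonzero on every component of every fiber. No further localization
of $A$ is needed.

\begin{theorem}\label{thm_upper}
There is a positive integer $d$ such that for every closed point $s\in\Spec A$,
every $F$-jumping number of $\fra_s$ is a fraction with denominator less than
$p_s^d$.
\end{theorem}

\begin{proof}
By passing to a finite open cover, we may assume that $X_A$ is defined in
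$\Spec A[x_1,\ldots,x_{\nu}]$ by polynomials $g_1,\ldots,g_h$ whose Jacobian matrix
has rank $h$ along $X_A$. Let $\fra_A$ be generated by polynomials $f_1,\ldots,f_r$
of degree at most $\delta$, and put
$$g=g_1\cdots g_h,\qquad \Delta=\deg(g)+r\delta,\qquad d=\binom{\nu+\Delta}{\nu}.$$

Fix $s$, and write $p=p_s$, $P=k(s)[x_1,\ldots,x_{\nu}]$, and
$R=P/(g_1,\ldots,g_h)$. Fedder's lemma for complete intersections
\cite[Lemma~1.6 and Proposition~2.1]{Fedder} says that the $R$-linear maps
$F^e_*R\to R$ are precisely those induced by $u\mapsto\varphi(g^{q-1}u)$, with
$\varphi\in\Hom_P(F^e_*P,P)$. By (T1), it follows that
$$(\fra_s^{\lceil tq\rceil})^{[1/q]}
=\big(g^{q-1}(f_1,\ldots,f_r)^{\lceil tq\rceil}\big)^{[1/q]}\cdot R.$$
If $t\leq r$, then $g^{q-1}(f_1,\ldots,f_r)^{\lceil tq\rceil}$ is generated in
degree at most $q\Delta$. Applying (T1) to the monomial basis of $P$ over $P^q$, we
see that $\tau(\fra_s^t)$ is generated by its intersection with the image
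$V\subseteq R$ of the polynomials of degree at most $\Delta$. Since $\dim V\leq d$,
there are at most $d$ $F$-jumping numbers in $(0,r]$.

By (T2), the $F$-jumping numbers therefore lie in at most $d$ classes modulo $\ZZ$.
If $\mu$ is an $F$-jumping number, then so are $p\mu,\ldots,p^d\mu$. Hence
$(p^j-p^i)\mu\in\ZZ$ for some $0\leq i<j\leq d$.
\end{proof}

\begin{corollary}\label{cor_upper}
Part {\rm (ii)} of Theorem~{\rm B} holds with $N=d+b$, where $b$ is the denominator
of $\lambda$.
\end{corollary}

\begin{proof}
If $\mu<\lambda$ has denominator $b'<p_s^d$, then
$\lambda-\mu\geq\frac{1}{bb'}>\frac{1}{bp_s^d}\geq\frac{1}{p_s^{d+b}}$.
\end{proof}

\begin{remark}
It is shown in \cite[\S 5]{MZ} that the Hartshorne--Speiser--Lyubeznik number of a
hypersurface singularity is the least $\ell\geq 1$ for which its equation has no
$F$-jumping number in $(1-p^{-\ell},1)$. For locally principal $\fra_A$,
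Theorem~\ref{thm_upper} thus bounds these numbers by $d$, which gives the
application \cite[Theorem~C]{MZ}.
\end{remark}

\section{Lower bounds for $F$-jumping numbers}

We return to the setting of the Introduction and prove the following form of
part (i) of Theorem~B.

\begin{theorem}\label{thm_lower}
Let $0\leq\lambda'<\lambda$ be such that $\cJ(\fra^t)$ is constant for
$t\in[\lambda',\lambda)$. There is a positive integer $C$ such that, after inverting
a nonzero element of $A$, for every closed point $s\in\Spec A$ we have
$$\tau(\fra_s^t)=\cJ(\fra^t)_s\quad\text{whenever}\quad
\lambda'\leq t\leq\lambda-\frac{C}{p_s}.$$
\end{theorem}

The work is done in a fixed characteristic, by the next proposition.

\begin{proposition}\label{prop_key}
Let $(Y,E)$ satisfy the hypotheses of Theorem~\ref{thm_DI}, and let $f$ be a nonzero
regular function on $Y$ whose divisor $D$ has support $E$. If $c\geq 0$ is an
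integer such that
\begin{equation}\label{eq_kill}
f^c\cdot H^{n-j}\big(Y,\Omega_Y^j(\log E)(-E)\big)=0\quad\text{for}\quad 0\leq j<n,
\end{equation}
then for every integer $m\geq 0$ we have
$$H^0\big(Y,\omega_Y(-\lfloor\tfrac{m+nc}{p}D\rfloor)\big)\subseteq
\Tr\big(f^m\cdot H^0(Y,\omega_Y)\big).$$
\end{proposition}

\begin{proof}
For every divisor $B$ supported on $E$, the sheaves $\Omega_Y^j(\log E)(-B)$ form a
subcomplex of the rational de Rham complex, since $du/u$ is a logarithmic form when
$u$ is a local equation of $B$. For $\ell\geq 0$, put
$$\cK_{\ell}=\Omega_Y^{\bullet}(\log E)(-E-\ell D),\quad\text{so that}\quad
\cK_{\ell}^j=f^{\ell}\cK_0^j\quad\text{and}\quad\cK_{\ell}^n=f^{\ell}\omega_Y.$$
Let $\cK_{\ell}^{\geq j}$ be the subcomplex formed by the terms of degree at least
$j$. As $\Tr$ kills exact forms, it defines a morphism $\cK_0\to\omega_Y[-n]$ of
complexes of abelian sheaves, which we restrict to all these subcomplexes. For
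$0\leq j\leq n$, let
$$I_j={\rm Im}\Big(\HH^n\big(Y,\cK^{\geq j}_{m+(n-j)c}\big)
\xrightarrow{\ \Tr\ }H^0(Y,\omega_Y)\Big).$$
Since $\cK_m^{\geq n}=f^m\omega_Y[-n]$, we have $I_n=\Tr(f^m\cdot H^0(Y,\omega_Y))$.
Writing $G=\lfloor\frac{m+nc}{p}D\rfloor$, it is therefore enough to show that
$$H^0(Y,\omega_Y(-G))\subseteq I_0\subseteq I_1\subseteq\cdots\subseteq I_n.$$

For the first inclusion, consider $\cK'=\Omega_Y^{\bullet}(\log E)(-p(G+E))$. Every
integer $a$ satisfies $p(\lfloor a/p\rfloor+1)\geq a+1$, hence
$p(G+E)\geq(m+nc)D+E$, and $\cK'$ is a subcomplex of $\cK_{m+nc}$. By the projection
formula,
$$F_*\cK'=F_*\Omega_Y^{\bullet}(\log E)\otimes\cO_Y(-G-E).$$
Tensoring the right inverse in Theorem~\ref{thm_DI} with $\cO_Y(-G-E)$, we get a
right inverse of $\Tr\colon F_*\cK'\to\omega_Y(-G)[-n]$. Thus $\Tr$ maps
$\HH^n(Y,\cK')$ onto $H^0(Y,\omega_Y(-G))$. As $\cK'\subseteq\cK_{m+nc}$, this
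image is contained in $I_0$.

Now let $0\leq j<n$ and $\ell=m+(n-j-1)c$. We have a commutative diagram with exact
bottom row
$$
\begin{CD}
@. \HH^n(Y,\cK_{\ell+c}^{\geq j}) @>>> H^{n-j}(Y,\cK_{\ell+c}^j)\\
@. @VV{\alpha}V @VV{\beta}V\\
\HH^n(Y,\cK_{\ell}^{\geq j+1}) @>{\gamma}>> \HH^n(Y,\cK_{\ell}^{\geq j})
@>>> H^{n-j}(Y,\cK_{\ell}^j).
\end{CD}
$$
If we identify both $\cK_{\ell+c}^j=f^{\ell+c}\cK_0^j$ and
$\cK_{\ell}^j=f^{\ell}\cK_0^j$ with $\cK_0^j$, then $\beta$ becomes multiplication
by $f^c$, which is zero by (\ref{eq_kill}). Hence
${\rm Im}(\alpha)\subseteq{\rm Im}(\gamma)$, and applying $\Tr$ gives
$I_j\subseteq I_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
The assertion can be checked on a finite open cover, so we assume that $X$ is
affine. Let $\pi\colon Y\to X$ and $Z$ be as in (\ref{eq_mult}). Fix an integer
$M>\lambda$, and let $f\in\fra^M$ be a product of $M$ general $k$-linear
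combinations of a set of generators of $\fra$. These generators also generate
$\cO_Y(-Z)$. By Bertini's theorem, the divisor of $f$ on $Y$ is thus $D=MZ+D'$,
where $D'$ is reduced and shares no component with $Z$, and $E=D_{\rm red}$ has
simple normal crossings. In particular,
\begin{equation}\label{eq_general}
\lfloor\tfrac{u}{M}D\rfloor=\lfloor uZ\rfloor\quad\text{for}\quad 0\leq u<M.
\end{equation}
Since $\pi$ is proper and is an isomorphism over $X\smallsetminus V(f)$, the higher
cohomology groups of a coherent sheaf on $Y$ are finitely generated
$\cO(X)$-modules supported on $V(f)$. Therefore (\ref{eq_kill}) holds for some $c$,
and we take
$$C=M(nc+1).$$

By \S\ref{sec_reduction}, we may assume that for every closed point $s$ we have
$f_s\in\fra_s^M$, the triple $(Y_s,E_s,f_s)$ satisfies the hypotheses of
Proposition~\ref{prop_key} with this same $c$, and (\ref{eq_mult}) holds on $X_s$
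for all exponents in $[0,\lambda]$.

Fix $s$, write $p=p_s$, and let $\lambda'\leq t\leq\lambda-C/p$. Put
$m=\lceil tp/M\rceil$ and $u=M(m+nc)/p$. Then
$$f_s^m\in\fra_s^{\lceil tp\rceil}\quad\text{and}\quad t\leq u<t+\frac{C}{p}\leq\lambda.$$
We obtain
$$\cJ(\fra^u)_s\subseteq(f_s^m)^{[1/p]}\subseteq(\fra_s^{\lceil tp\rceil})^{[1/p]}
\subseteq\tau(\fra_s^t)\subseteq\cJ(\fra^t)_s.$$
Here the first inclusion is Proposition~\ref{prop_key}, rewritten using
(\ref{eq_mult}), (\ref{eq_trace}) and (\ref{eq_general}), and the last one is
(\ref{eq_easy}). Both $t$ and $u$ lie in $[\lambda',\lambda)$, so the two ends
agree, and all the inclusions are equalities.
\end{proof}

\begin{corollary}\label{cor_lower}
Part {\rm (i)} of Theorem~{\rm B} holds.
\end{corollary}

\begin{proof}
Take $C$ as in Theorem~\ref{thm_lower}. By (R1), we may assume that
$\lambda-C/p_s\geq\lambda'$ for all $s$. The theorem gives the required equality at
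$t=\lambda-C/p_s$, and shows that $\fra_s$ has no $F$-jumping number in
$(\lambda',\lambda-C/p_s]$. If $\lambda$ is a jumping number of $\fra$, then
(\ref{eq_easy}) and (R2) give
$$\tau(\fra_s^{\lambda})\subseteq\cJ(\fra^{\lambda})_s\subsetneq
\cJ(\fra^{\lambda'})_s=\tau(\fra_s^{\lambda'}),$$
so $\fra_s$ does have an $F$-jumping number in $(\lambda',\lambda]$.
\end{proof}

This completes the proof of Theorem~B, and hence of Theorem~A.

\begin{remark}
Given $t\geq 0$, we can apply Theorem~\ref{thm_lower} with $\lambda'=t$ and with
$\lambda$ slightly larger. It follows that $\tau(\fra_s^t)=\cJ(\fra^t)_s$ for all
closed points $s$ in a dense open subset of $\Spec A$. This is the comparison
theorem of \cite{HY} for smooth varieties.
\end{remark}

\section{An explicit constant and an example}

\begin{remark}
When $k=\CC$, one can always take $c=1$ in the proof of Theorem~\ref{thm_lower}. Let
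$W$ be the reduced hypersurface $V(f)$, and let $\underline{\Omega}_W^j$ be its
$j$-th Du Bois complex. By \cite[Example~7.25]{PS}, there is an exact triangle
$$R\pi_*\Omega_Y^j(\log E)(-E)\longrightarrow\Omega_X^j\longrightarrow
\underline{\Omega}_W^j\xrightarrow{\ +1\ }.$$
For $i\geq 1$, the sheaf $R^i\pi_*\Omega_Y^j(\log E)(-E)$ is thus a quotient of the
$\cO_W$-module ${\mathcal H}^{i-1}(\underline{\Omega}_W^j)$, so it is killed by $f$.
Moreover, $R^n\pi_*$ vanishes on coherent sheaves, so the step $j=0$ in
Proposition~\ref{prop_key} uses up no power of $f$. We may therefore replace $nc$ by
$n-1$ throughout, which gives $C=Mn$ for any integer $M>\lambda$. This is the
constant obtained in \cite{Mustata} from Saito's bound for the roots of the
Bernstein--Sato polynomial.
\end{remark}

\begin{example}
The Fermat quintic $f=x^5+y^5+z^5$, studied in \cite[\S 6]{MZ}, shows that the shift
by $n-1$ cannot be lowered when $n=3$. Let $p\equiv 4$ (mod $5$) and $m=(3p-7)/5$. If
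a monomial $x^{5i}y^{5j}z^{5l}$ has all its exponents less than $p$, then
$i+j+l\leq 3(p-4)/5<m$. Hence $f^m\in(x^p,y^p,z^p)$, and $(f^m)^{[1/p]}$ is a proper
ideal. On the other hand, $(m+1)/p<3/5=\lct(f)$, so $\cJ(f^{(m+1)/p})$ is the unit
ideal.
\end{example}

\end{document}
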